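\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HD}{{\mathrm{HD}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{{\mathrm{conv}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{A linear bound for the Hadwiger--Debrunner\\ $(p,2)$-problem on a convex curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a convex curve in the plane, and let $\mathcal S$ be a family of convex bodies, among any $p$ of which some two have a common point on $X$. We prove that $\mathcal S$ has a transversal of size $O(p)$. This is optimal, and it improves the bound $O(p^8)$ of Govindarajan and Nivasch. We also obtain the optimal order in their fractional Helly theorem. Both results follow from a statement about polygons: For every convex $n$-gon, $O(n)$ points pierce all convex sets that meet a sufficiently large constant number of its edges.

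For $p=2$ we construct a family that requires four points; the previous lower bound was three.
\end{abstract}

\section{Introduction}

Let $\mathcal S$ be a finite family\footnote{Repeated members are allowed. Our bounds on transversals extend to infinite families of compact sets by the usual compactness argument.} of convex bodies in $\R^d$. A \emph{transversal} for $\mathcal S$ is a point set that meets all its members. The family satisfies the \emph{$(p,q)$-condition} if any $p$ of its members include $q$ with a common point. Answering a question of Hadwiger and Debrunner~\cite{HD}, Alon and Kleitman~\cite{AK} proved that for $p\ge q\ge d+1$ this condition guarantees a transversal of bounded size. The best possible bound is denoted $\HD_d(p,q)$.

These numbers are known only in special cases; for instance, Lee~\cite{Lee} recently showed that $\HD_2(4,3)=4$. The work of Keller, Smorodinsky and Tardos~\cite{KST} and of Rubin~\cite{Rubin} gives $\HD_2(p,3)=O(p^{3+\delta})$ for every $\delta>0$. No linear bound is possible: Keller and Smorodinsky~\cite{KS} proved a lower bound of $p^{6/5-o(1)}$, which has since been raised (see, e.g.,~\cite{RN}).

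\paragraph{The problem on a curve.} A \emph{convex curve} in the plane is a curve that meets every line at most twice. Govindarajan and Nivasch~\cite{GN} asked what happens if the common points in the $(p,q)$-condition must lie on a fixed convex curve $X$. We call this the \emph{$(p,q)$-condition on $X$}. They discovered that $q=2$ now suffices: There is a transversal of size $O(p^8)$, and of size at most $1.75\cdot 10^9$ when $p=2$. Their main lemma says that if a $\theta$-fraction of the pairs meet on $X$, then some point lies in an $\Omega(\theta^4)$-fraction of the sets. They also gave a family with $p=2$ that needs three points, and they asked (their Problem~1) whether for $q=3$ the curve allows smaller transversals than in the general problem.

\paragraph{Weak epsilon-nets.} The last step in~\cite{GN} uses a weak $\eps$-net, that is, a set piercing all convex sets that contain an $\eps$-fraction of a given point set. Substituting Rubin's nets~\cite{Rubin} lowers their bound to $O(p^{6+\delta})$. For points on a convex curve, Chazelle et al.~\cite{CEGGSW} and Alon et al.~\cite{AKNSS} built much smaller nets. They cut the curve into blocks by \emph{separator} points, and pierce the sets that visit many blocks. In~\cite{AKNSS}, with $n$ separators, $O(n)$ points pierce all sets that visit $\Omega(\alpha(n))$ blocks, where $\alpha$ is the inverse-Ackermann function. An earlier result in the same spirit, due to Katchalski and Meir~\cite{KM}, is that $O(n)$ points pierce the interiors of all triangles spanned by $n$ given points.

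\paragraph{Multiple intervals.} A \emph{$k$-interval} is a union of at most $k$ closed intervals of the line. Kaiser~\cite{Kaiser}, extending work of Tardos~\cite{Tardos}, proved that a finite family of $k$-intervals with no $p$ pairwise disjoint members has a transversal of size $O(k^2p)$. We use the bound $2k^2(p-1)$, for which Alon~\cite{Alon} gave an elementary proof.

\subsection{Our results}

We determine the order of magnitude in both the transversal theorem and the fractional Helly theorem of~\cite{GN}.

\begin{theorem}\label{thm_main}
Let $X$ be a convex curve in the plane, and let $\mathcal S$ be a family of $n$ planar convex bodies. Then, with absolute implied constants:
\begin{enumerate}
\item[(a)] If $\mathcal S$ satisfies the $(p,2)$-condition on $X$, then it has a transversal of size $O(p)$.
\item[(b)] If $m$ pairs of members of $\mathcal S$ meet on $X$, then some point lies in $\Omega(m/n)$ members.
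\end{enumerate}
\end{theorem}

Both parts are optimal, as one sees by taking equally many copies of several disjoint bodies that touch $X$.

Part (\emph{a}) settles the order of magnitude for every $q$. For families with at least $p$ members, the $(p,q)$-condition on $X$ implies the $(p-q+2,2)$-condition on $X$. Conversely, take $p-q+1$ disjoint bodies that touch $X$, and repeat one of them many times. Thus the worst-case size of a transversal is $\Theta(p-q+1)$ for all $p\ge q\ge2$. Since $\HD_2(p,3)$ is superlinear, this answers Problem~1 of~\cite{GN} in the affirmative.

The constants in Theorem~\ref{thm_main} are very large, and the theorem gives no better numerical upper bound for $p=2$. For that case we improve the lower bound.

\begin{theorem}\label{thm_four}
There are $13$ convex polygons that pairwise meet on a convex curve and cannot be pierced by three points. Consequently, for every $p\ge 2$ there is a family that satisfies the $(p,2)$-condition on a convex curve and requires $4(p-1)$ points.
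\end{theorem}

We prove Theorem~\ref{thm_main} in Section~\ref{sec_proof} and Theorem~\ref{thm_four} in Section~\ref{sec_four}. Section~\ref{sec_Rd} treats curves in $\R^d$.

\section{The proof}\label{sec_proof}

We regard $X$ as linearly ordered, cutting it at a point if it is closed. A finite set $Y\subset X$ splits $X\setminus Y$ into at most $|Y|+1$ intervals, which we call \emph{blocks}. The first step is to choose the separators.

\begin{lemma}\label{lemma_sep}
Suppose that $\mathcal S$ satisfies the $(p,2)$-condition on $X$, and that every member meets $X$. For every $k\ge1$ there is a set $Y\subset X$ of at most $2k^2(p-1)$ points such that every member of $\mathcal S$ contains a point of $Y$ or meets more than $k$ blocks.
\end{lemma}

\begin{proof}
Mark finitely many points of $X$, so that every member contains a marked point, and every two members that meet on $X$ share one. Consider all $k$-intervals in $X$ that have marked endpoints and contain all the marked points of some member of $\mathcal S$. No $p$ of them are pairwise disjoint, so they have a transversal $Y$ of size at most $2k^2(p-1)$. If a member avoided $Y$ and met at most $k$ blocks, then its marked points would be covered by one of these $k$-intervals that avoids $Y$.
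\end{proof}

Together with~\cite{AKNSS}, this already gives a transversal of size $O(p\,\alpha(p)^2)$. The second, and main, step is to show that a constant $k$ is enough.

\begin{lemma}\label{lemma_polygon}
There are constants $k_0$ and $C$ such that, for every convex $n$-gon, some set of at most $Cn$ points pierces every convex set that meets at least $k_0$ of its edges.
\end{lemma}

The plan is as follows. We define $O(n)$ objects called \emph{sources}, which record heights, and $O(n)$ objects called \emph{sinks}, which record slopes, and we place a constant number of points for each. A set that survives receives two \emph{labels}, one refining a source and the other refining a sink. All sets with a given label can be pierced by a constant number of points. We do not bound the total number of labels. Instead we show that sets with distinct labels, viewed as edges between sources and sinks, form a bounded number of forests.

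\subsection{Preliminaries}

Rotate the polygon so that no edge is vertical, and include its vertices in the piercing set. We treat the lower and upper chains separately. So let $f$ be a convex piecewise-linear function with at most $n$ vertices. We must pierce every convex set $S$ that meets the interiors of at least $k_0/2$ edges of its graph.

We identify points of the graph with their abscissae, and we measure \emph{heights} vertically from the graph. Let $\varphi$ be the right derivative of $f$. Let $\mu$ be the measure that gives each interior vertex its jump in slope, so that $\mu(v,w]=\varphi(w)-\varphi(v)$. For real $v\le w$ put
\[
g(v,w)=\int_{(v,w]}(u-v)\,d\mu(u).
\]
This quantity can only grow when $[v,w]$ is enlarged. The chord of the graph from $v$ to $w$ has, over $t\in[v,w]$, the height
\begin{equation}\label{eq_chord}
\int_{(v,w)}\frac{(\min\{t,u\}-v)\,(w-\max\{t,u\})}{w-v}\,d\mu(u).
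\end{equation}

Fix $M=512$. The \emph{post} $(t,h)$ consists of the points over $t$ at heights $ih/M$, for $0\le i\le M^2$. It meets every vertical segment over $t$ that has length at least $h/M$ and whose lower end has height in $[0,Mh]$. Posts outside the domain of $f$ are ignored.

\paragraph{Ten points of $S$.} Choose a point of $S$ in the interior of each edge that it meets. Color each triple $x<x'<x''$ of these points according to whether $x'-x\le x''-x'$, and whether the same inequality holds for their slopes. If $k_0$ is large, Ramsey's theorem gives $37$ points whose triples all have the same color. Keep every fourth one, and call these $x_0<\dots<x_9$. We will carry out the construction both for $f$ and for its mirror image, so we may assume that
\[
x_{j+1}-x_0\ge 16(x_j-x_0)\qquad(1\le j\le 8).
\]
Write $\omega=x_9$. For the slopes, one of the following holds for all $1\le j\le 8$:
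\begin{align}
\mu(x_0,x_{j+1}]&\ge 16\,\mu(x_0,x_j],\label{eq_expand}\\
\mu(x_{j},\omega]&\ge 16\,\mu(x_{j+1},\omega].\label{eq_contract}
\end{align}
Fix a vertex $o$ between $x_0$ and $x_1$. \emph{As long as we discuss a single set $S$, we measure abscissae from $o$.} Thus $o=0$ and $x_{j+1}\ge16x_j$ for $j\ge1$. Put
\[
G(t)=g(0,t),\qquad s(t)=\mu(t,\omega/2].
\]

\begin{observation}\label{obs_segments}
Let $x=x_j$ with $2\le j\le 8$. Then $S$ contains a vertical segment over $t$, on or above the graph, as follows:
\begin{enumerate}
\item[(L)] If $x_1\le t\le x$, its lower end has height at most $G(x)$, and its length is at least $\frac t2\bigl(s(x)+G(x)/x\bigr)$.
\item[(R)] If $x\le t\le\omega/2$, its lower end has height at most $(t-x)\,\mu(x,\omega]$, and its length is at least $G(x)/4$.
\end{enumerate}
\end{observation}

\begin{proof}
Consider the triangle with vertices $0,x,\omega$ on the graph. Its part to the right of $x_1$ lies in $S$, because there it is below the chord $x_0\omega$ and above the path $x_1x\omega$. By (\ref{eq_chord}), its section over $x$ has length $F\ge\frac12(G(x)+xs(x))$. The section over $t$ has length $Ft/x$ in case (L), and at least $F/2$ in case (R). The bounds on the lower ends follow from (\ref{eq_chord}) for the chords $0x$ and $x\omega$.
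\end{proof}

\subsection{Sources and sinks}

A \emph{cell} is a dyadic interval $Q=[i2^\ell,(i+1)2^\ell)$ with $i,\ell\in\Z$. Cells are fixed once and for all, independently of $S$. Let $a(Q)$ be the right endpoint of $Q$, and let $e(Q)=a(Q)+|Q|$. The \emph{shell} of $Q$ is $I(Q)=[e(Q),e(\hat Q))$, where $\hat Q\supset Q$ is the cell of twice the length. A shell has length $|Q|$ or $2|Q|$. The shells of the cells containing a point $v$ partition $(v,\infty)$, and
\[
|Q|<w-v<4|Q|\qquad\text{for } v\in Q,\ w\in I(Q).
\]
Given a finite set $V\subset\R$, call $Q$ \emph{active} if there are $v\in V\cap Q$ and $w\in V$ with $|Q|<w-v<4|Q|$. The following count is a one-dimensional form of the bound for well-separated pairs of Callahan and Kosaraju~\cite{CK}.

\begin{observation}\label{obs_active}
There are at most $256|V|$ active cells.
\end{observation}

\begin{proof}
Let $n_\ell$ be the largest size of a subset of $V$ whose pairwise distances exceed $2^\ell$. Start with a subset that attains $n_{\ell+4}$, and fix a residue of $i$ modulo $64$. For each active cell of length $2^\ell$ with this residue, delete the at most one point within distance $8\cdot2^\ell$ of $v$, and insert $v$ and $w$. All distances still exceed $2^\ell$. So there are at most $64(n_\ell-n_{\ell+4})$ active cells of length $2^\ell$. Now sum over $\ell$.
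\end{proof}

\paragraph{Sources.} For each cell $Q$ that contains a vertex, put
\[
\eta(Q)=|Q|\,\mu(I(Q)),\qquad \Phi(Q)=\sum_{Q'\supseteq Q}\eta(Q').
\]
By Observation~\ref{obs_active}, only $O(n)$ of these cells have $\eta(Q)>0$. For each $\gamma\in 2^{\Z}$ choose a translate $\Lambda_\gamma$ of the lattice $(\gamma/64)\Z$. The pair $(Q,\gamma)$ is a \emph{source} if $\eta(Q)\le\gamma$ and the interval $(\Phi(Q)-\eta(Q),\Phi(Q)]$ meets $\Lambda_\gamma$. For a random translate this has probability at most $64\eta(Q)/\gamma$. These probabilities add up to at most $128$ for each $Q$, so we can fix the translates in such a way that there are $O(n)$ sources.

\paragraph{Sinks.} A \emph{sink} is a pair $(r,\sigma)$, with $\sigma\in2^{\Z}$ and $r\in\sigma\Z$, such that each of $(r,r+\sigma]$ and $(r-3\sigma,r-\sigma]$ contains a slope of $f$. Observation~\ref{obs_active}, applied to the negated slopes, shows that there are $O(n)$ sinks. With a sink we associate three vertices $\xi\le\beta\le b$. They are the first vertices at which $\varphi$ exceeds $r-4\sigma$, $r-\sigma$, and $r-\sigma/2$, respectively.

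\paragraph{The first piercing set.} Let $N_0$ be the union of the following $O(n)$ posts:
\begin{itemize}
\item $(e(Q),\eta(Q))$, for every cell $Q$ that contains a vertex and has $\eta(Q)>0$;
\item $(e(Q),\gamma)$, for every source $(Q,\gamma)$;
\item $(\beta,\sigma(\beta-\xi))$, for every sink $(r,\sigma)$.
\end{itemize}
From now on we consider only sets $S$ that avoid $N_0$.

\begin{lemma}\label{lemma_source}
Let $x=x_j$ with $3\le j\le7$, and suppose that $G(x)\ge4G(x_{j-1})$. Let $\gamma\in2^{\Z}$ satisfy $G(x)\le\gamma<2G(x)$. Then there are cells $Q\subseteq Q^+$ containing $o$, such that $(Q,\gamma)$ is a source, the shells of all cells $Q'$ with $Q\subseteq Q'\subseteq Q^+$ lie in $[x_{j-2},x]$, and
\begin{equation}\label{eq_source}
\sum_{Q\subseteq Q'\subseteq Q^+}\eta(Q')\ge\frac\gamma{32},\qquad
|Q^+|\,s(x)<\frac{2\gamma}M,\qquad
\mu(a(Q),x]\ge8s(x).
\end{equation}
\end{lemma}

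\begin{proof}
All cells in this proof contain $o$. Let $R$ be the one with $x\in I(R)$. Then $x/4<|R|<e(R)\le x$ and $I(R)\subset(0,\omega/2)$. By (L), the set $S$ contains a segment over $e(R)$ with lower end at height at most $G(x)$, and with length at least
\[
\frac{|R|}2\Bigl(\mu\bigl(I(R)\cap(x,\infty)\bigr)+\frac14\,\mu\bigl(I(R)\cap(0,x]\bigr)\Bigr)\ge\frac{\eta(R)}8 .
\]
Since $S$ avoids $N_0$, we must have $\eta(R)<G(x)/16$.

The shell of a cell $Q'$ contributes at most $4\eta(Q')$ to the integral $G(x)$. Thus $I(R)$ contributes at most $G(x)/4$. The shells that begin before $x_{j-2}$ lie in $(0,x_{j-1})$, so together they also contribute at most $G(x)/4$. Hence the cells whose shells lie in $[x_{j-2},x]$ have total $\eta$-value at least $G(x)/8>\gamma/16$. Each of them has $\eta$-value at most $G(x)\le\gamma$. They are consecutive cells, so their intervals $(\Phi-\eta,\Phi]$ tile a single interval.

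Let $Q$ and $Q^+$ be the smallest and the largest of these cells that form a source with $\gamma$. The cells omitted at either end have total $\eta$-value less than $\gamma/64$, which gives the first inequality. The second follows from (L), because $S$ avoids the post $(e(Q^+),\gamma)$. Finally, the first two inequalities give $\mu(a(Q),x]\ge\gamma/(32|Q^+|)\ge(M/64)\,s(x)$.
\end{proof}

This rules out alternative (\ref{eq_expand}). Indeed, under (\ref{eq_expand}) we have $G(x_3)\ge x_2\,\mu(x_2,x_3]\ge15G(x_2)$, so the lemma applies to $x_3$. It gives $\mu(0,x_3]\ge8\mu(x_3,x_4]$, which contradicts (\ref{eq_expand}). So (\ref{eq_contract}) holds.

Let $2\le j\le7$. The shells of the cells containing $-\varphi(\omega)$ cover all larger numbers. So we can choose a sink $(r,\sigma)$, the \emph{sink of $x_j$}, with
\[
\varphi(\omega)\in(r,r+\sigma],\qquad\varphi(x_j)\in(r-3\sigma,r-\sigma].
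\]
From this and (\ref{eq_contract}) we get
\begin{equation}\label{eq_sink1}
\sigma<\mu(x_j,\omega]<4\sigma,\qquad
s(x_j)\ge\tfrac{15}{16}\mu(x_j,\omega],\qquad
\varphi(x_{j+1})>r-\sigma/4,
\end{equation}
as well as $\varphi(x_{j-1})<r-15\sigma$. Therefore, the vertices of the sink satisfy
\begin{equation}\label{eq_sink2}
x_{j-1}<\xi\le x_j<\beta\le b\le x_{j+1},\qquad \mu[\xi,x_j]>\sigma,\qquad \mu[\beta,b]>\sigma/2 .
\end{equation}
By (R), the set $S$ contains a segment over $\beta$ of length at least $G(x_j)/4$, whose lower end has height at most $4\sigma(\beta-\xi)$. Since $S$ avoids the post of the sink,
\begin{equation}\label{eq_sink3}
G(x_j)<4\sigma\beta/M .
\end{equation}
In particular $G(x_{j+1})\ge\beta\sigma/2>64\,G(x_j)$. So Lemma~\ref{lemma_source} applies to both $x_3$ and $x_7$. Each of these two points thus has a source $(Q,\gamma)$ and a sink $(r,\sigma)$. By (\ref{eq_source})--(\ref{eq_sink3}), they satisfy
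\begin{equation}\label{eq_scales}
\sigma\beta>M\gamma/8,\qquad \sigma|Q^+|<3\gamma/M,\qquad \sigma\xi\le\gamma .
\end{equation}

\paragraph{Labels.} The \emph{first label} of $S$ is the triple $(Q,\gamma,\sigma)$ belonging to $x_3$, and its post is $(e(Q)+\gamma/\sigma,\gamma)$. The \emph{second label} of $S$ is the triple $(r,\sigma,\gamma)$ belonging to $x_7$, and its post is $(\xi+\gamma/\sigma,\gamma)$. Each of these posts is determined by the label alone.

\begin{observation}\label{obs_labels}
The set $S$ meets the posts of both its labels.
\end{observation}

\begin{proof}
Let $t$ be the abscissa of the post, and let $x$ be $x_3$ or $x_7$, as appropriate. We have $t\ge x_1$. By (\ref{eq_scales}) and $e(Q)\le2|Q|$, we also have $\gamma/\sigma\le t\le2\gamma/\sigma<\beta\le\omega/2$. If $t\le x$, then (L) gives a segment of length at least $\gamma/4$, with lower end at height at most $\gamma$. If $t\ge x$, then (R) gives a segment of length at least $\gamma/8$, with lower end at height at most $8\gamma$.
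\end{proof}

\subsection{The forest}

We now compare different sets, so we return to absolute abscissae. We need a way of extending an interval $[v,w]$ in each direction. Define
\[
\rho[v,w]=2\varphi(w)-\varphi(v).
\]
If $\mu(v,w]>0$, define $\lambda[v,w]$ to be the unique real number $\lambda<v$ with
\[
g(\lambda,w)=2g(v,w).
\]

\begin{observation}\label{obs_monotone}
We have $v-\lambda[v,w]\le w-v$. When $[v,w]$ is enlarged, $\rho[v,w]$ does not decrease and $\lambda[v,w]$ does not increase.
\end{observation}

\begin{proof}
The first claim holds because $g(2v-w,w)\ge2g(v,w)$. The claim on $\rho$ is clear, and so is the behavior of $\lambda$ when $v$ decreases. Let $\lambda=\lambda[v,w]$ and $w'>w$. For $u>w$, the first claim gives $u-\lambda\le2(u-v)$. Hence $g(\lambda,w')\le2g(v,w')$, that is, $\lambda[v,w']\le\lambda$.
\end{proof}

Let $\mathcal T$ be a finite family of sets as above, with pairwise distinct first labels and pairwise distinct second labels. Assume also that $\log_2\sigma$ in the first label, and $\log_2\gamma$ in the second label, are constant modulo $10$ on $\mathcal T$. Regard each $S\in\mathcal T$ as an edge of a bipartite multigraph, joining the source of its point $x_3$ to the sink of its point $x_7$. Associate with $S$ three abscissae $a<c<b$: Here $a=a(Q)$ is determined by that source, $c=x_4$, and $b$ is the third vertex of that sink. Primes refer to a second set $S'\in\mathcal T$.

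\begin{lemma}\label{lemma_pairs}
Let $S\neq S'$ be members of $\mathcal T$.
\begin{enumerate}
\item[(i)] If the two edges share their source, then, after possibly exchanging them,
\[
\rho[c,b]<\varphi(c')\qquad\text{and}\qquad\rho[c',b']\le\rho[a,b].
\]
\item[(ii)] If the two edges share their sink, then, after possibly exchanging them,
\[
\lambda[a,c]>c'\qquad\text{and}\qquad\lambda[a',c']\ge\lambda[a,b].
\]
\end{enumerate}
\end{lemma}

In either case we say that $S$ is \emph{below} $S'$ at the shared node.

\begin{proof}
(i) Let $(Q,\gamma)$ be the common source, so that $a=a'$. Write $x=x_3$ and $x'=x_3'$. In this part, $r,\sigma,\beta$ and $r',\sigma',\beta'$ refer to the sinks of $x$ and $x'$. The first labels differ, so we may assume that $\sigma'\ge2^{10}\sigma$.

We have $a-o\le|Q|\le\beta-a$, and so $\beta-a\ge(\beta-o)/2$. By (\ref{eq_sink2}) and (\ref{eq_scales}), every $t$ with $\varphi(t)>r-\sigma/2$ satisfies
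\[
g(a,t)\ge(\beta-a)\,\sigma/2>M\gamma/32>\gamma .
\]
The same holds with primes. On the other hand, $g(a,x)\le\gamma$ and $g(a,x')\le\gamma$. Therefore,
\[
\varphi(x)\le r'-\sigma'/2\qquad\text{and}\qquad\varphi(x')\le r-\sigma/2<\varphi(c).
\]
The first of these bounds and (\ref{eq_sink1}) give
\[
\rho[c,b]\le\varphi(x)+2\mu(x,\omega]<\varphi(x)+8\sigma<r'-\sigma'/4<\varphi(c').
\]
The second gives $x'<c<b$. By (\ref{eq_source}) and (\ref{eq_sink1}) we have $\mu(a,x']\ge2\mu(x',\omega']$. Hence
\[
\rho[c',b']\le\varphi(x')+2\mu(x',\omega']\le\rho[a,x']\le\rho[a,b].
\]

(ii) Let $(r,\sigma)$ be the common sink, with vertices $\beta$ and $b=b'$. Write $y=x_7$ and $y'=x_7'$. In this part, $\gamma$ and $\gamma'$ refer to the sources of $y$ and $y'$. The second labels differ, so we may assume that $\gamma'\ge2^{10}\gamma$. Note that $|\varphi(y)-\varphi(y')|<2\sigma$.

Consider the cells $R$ that Lemma~\ref{lemma_source} provides for $y'$. Their shells lie in $[x_5',y']$, and the sum of $|R|\,\mu(I(R))$ over them is at least $\gamma'/32$. By (\ref{eq_scales}), the parts of these shells to the right of $y$ contribute at most $2\cdot3\gamma'/M<\gamma'/64$ to this sum. Every $u\in I(R)$ satisfies $u-c'\ge(u-o')/2\ge|R|/2$. It follows that $c'<y$ and
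\[
g(c',y)\ge\gamma'/128\ge8\gamma .
\]
Since $g(a,y)\le\gamma$, we get $c'<a$. By (\ref{eq_source}) and (\ref{eq_sink1}) for $x_3$, we have $\mu(c,y]\le\mu(a,c]$. So $(a-c')\,\mu(c,y]\le g(c',c)$, and
\[
g(c',y)=g(c',c)+(a-c')\,\mu(c,y]+\int_{(c,y]}(u-a)\,d\mu(u)\le2g(c',c)+\gamma .
\]
Thus $g(c',c)>2\gamma\ge2g(a,c)$, which means that $\lambda[a,c]>c'$.

For the second inequality, put $\lambda'=\lambda[a',c']$. By (\ref{eq_contract}) we have $\mu(c,y]\ge15\sigma$, so $a<y'$ and $\mu(a,y']\ge\sigma$. Also $o'<a'<c'<a$. Consequently,
\[
(a-o')\,\sigma\le g(o',y')\le\gamma' .
\]
Observation~\ref{obs_monotone} now gives $a-\lambda'\le2(a-o')\le2\gamma'/\sigma$, and also $g(\lambda',y')\le2g(a',y')\le2\gamma'$. Since $\mu(y',b]<4\sigma$, we obtain
\begin{align*}
g(\lambda',b)-g(a,b)&=\int_{(\lambda',b]}\bigl(\min\{u,a\}-\lambda'\bigr)\,d\mu(u)\\
&\le g(\lambda',y')+(a-\lambda')\,\mu(y',b]\le10\gamma' .
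\end{align*}
On the other hand, (\ref{eq_scales}) for $y'$ gives $(\beta-o')\,\sigma>M\gamma'/8$, so
\[
g(a,b)\ge(\beta-a)\,\sigma/2\ge(M/8-1)\,\gamma'/2>10\gamma' .
\]
Hence $g(\lambda',b)\le2g(a,b)$, which means that $\lambda[a,b]\le\lambda'$.
\end{proof}

\begin{lemma}\label{lemma_forest}
The multigraph $\mathcal T$ has no cycle, not even one of length two.
\end{lemma}

\begin{proof}
For an edge $S$, write $a_S,c_S,b_S$ for its three abscissae, and put $\rho(S)=\rho[c_S,b_S]$ and $\lambda(S)=\lambda[a_S,c_S]$. For edges $F$ and $L$, write $F\preceq L$ if
\[
a_F\le a_L,\qquad b_F\le b_L,\qquad\rho(F)\ge\rho(L),\qquad\lambda(F)\ge\lambda(L).
\]
This relation is reflexive and transitive. A \emph{link} is a pair $(F,L)$ with $F\preceq L$. Its \emph{span} is the interval $[a_F,b_L]$, which contains both $[a_F,b_F]$ and $[a_L,b_L]$.

Two links \emph{meet at a source} if their first components are distinct edges with a common source. They \emph{meet at a sink} if their second components are distinct edges with a common sink. A \emph{ring} is a cyclic sequence of an even, positive number of links, in which consecutive links meet alternately at a source and at a sink. A cycle of $\mathcal T$ yields a ring of links $(S,S)$. So it suffices to show that there is no ring.

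Suppose that $(F,L)$ and $(F',L')$ meet at a source, with $F$ below $F'$. Then $\varphi(b_L)\le\rho(L)\le\rho(F)<\varphi(c_{F'})$, and so
\begin{equation}\label{eq_in1}
[a_F,b_L]\subset[a_{F'},c_{F'}).
\end{equation}
Similarly, suppose that $(F,L)$ and $(F'',L'')$ meet at a sink, with $L$ below $L''$. Then $a_F\ge\lambda(F)\ge\lambda(L)>c_{L''}$, and so
\begin{equation}\label{eq_in2}
[a_F,b_L]\subset(c_{L''},b_{L''}].
\end{equation}
In both cases the link that is below has the strictly shorter span.

Take a ring with the fewest links, and in it a link $(F,L)$ of shortest span. Let $(F',L')$ be its neighbor at the source, and $(F'',L'')$ its neighbor at the sink. By minimality, $F$ is below $F'$ and $L$ is below $L''$. So (\ref{eq_in1}) and (\ref{eq_in2}) both hold. Then $a_{F''}\le a_{L''}<a_F=a_{F'}$. Thus the two neighbors are different, and the ring has at least four links. Moreover, $b_{L''}=b_L<b_{F'}$. By Lemma~\ref{lemma_pairs} and Observation~\ref{obs_monotone},
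\begin{align*}
\rho(F')&\le\rho[a_F,b_F]\le\rho[c_{L''},b_{L''}]=\rho(L''),\\
\lambda(L'')&\ge\lambda[a_L,b_L]\ge\lambda[a_{F'},c_{F'}]=\lambda(F').
\end{align*}
Therefore $F''\preceq L''\preceq F'\preceq L'$. Replacing the three links by the single link $(F'',L')$ gives a shorter ring, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma_polygon}]
Consider a finite family of labeled sets in which no two have the same first label or the same second label. It splits, by residues modulo $10$, into at most $100$ families $\mathcal T$ as above. Each of these is a forest on $O(n)$ nodes, so the family has $O(n)$ members. In particular, we can choose a maximal such family. Every set under consideration that avoids $N_0$ shares a label with one of its members. By Observation~\ref{obs_labels}, it is therefore enough to add to $N_0$ the two posts of each member. Doing this for both chains and both orientations uses $O(n)$ points.
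\end{proof}

\subsection{Back to the curve}

The final step is to combine Lemmas~\ref{lemma_sep} and~\ref{lemma_polygon}.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Put $k=k_0+2$, and let $Y\subset X$ be finite. If a convex set meets the block between two consecutive points of $Y$, and also meets another block, then it crosses the segment joining those two points. So a convex set that meets $k$ blocks meets at least $k_0$ edges of $\conv(Y)$. By Lemma~\ref{lemma_polygon}, there is a set $N(Y)$ of at most $C|Y|$ points that pierces all such sets.

(\emph{a}) At most $p-1$ members of $\mathcal S$ miss $X$, and we pierce them individually. For the others, take $Y$ from Lemma~\ref{lemma_sep}. Then $Y\cup N(Y)$ pierces them all, and it has $O(p)$ points.

(\emph{b}) Assume $m>0$, and let $\Delta$ be the largest number of members with a common point. As in~\cite{GN}, choose a common point on $X$ for each of the $m$ pairs, and sort these points along $X$, with repetitions. Put $t=(m/(4kn))^2$, and let $Y$ consist of every $\lceil t\rceil$-th point. Then $|Y|\le m/t$, and every block contains fewer than $t$ of the chosen points.

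At most $|Y|\Delta^2/2$ of the chosen points lie in $Y$. If these are at least half of all the points, then $\Delta\ge\sqrt t=m/(4kn)$, and we are done. So assume that at least $m/2$ points lie inside blocks. A block with $m'$ points meets at least $\sqrt{m'}\ge m'/\sqrt t$ members. Hence, if $r_S$ denotes the number of blocks met by $S$,
\[
\sum_{S\in\mathcal S}r_S\ge\frac m{2\sqrt t}=2kn,\qquad\text{and so}\qquad\sum_{S\in\mathcal S}\lfloor r_S/k\rfloor\ge n .
\]
By grouping its blocks into consecutive runs, we find in $S$ a total of $\lfloor r_S/k\rfloor$ pairwise disjoint convex subsets, each meeting $k$ blocks. So $S$ contains at least that many points of $N(Y)$. It follows that $\Delta\cdot C|Y|\ge n$, which gives $\Delta\ge m/(16Ck^2n)$.
\end{proof}

\section{A family that requires four points}\label{sec_four}

\begin{proof}[Proof of Theorem~\ref{thm_four}]
Take a triangle $c_0c_1c_2$, with indices read modulo $3$, and let $t_0,t_1,t_2$ be the barycentric coordinates. Mark its vertices and the following points of its boundary:
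\begin{align*}
a_i&=0.8c_i+0.2c_{i-1},& b_i&=0.9c_i+0.1c_{i-1},\\
d_i&=0.8c_i+0.2c_{i+1},& e_i&=0.7c_i+0.3c_{i+1}.
\end{align*}
Around the boundary they appear in the order $a_i,b_i,c_i,d_i,e_i,a_{i+1},\dots$. \emph{Class $i$} consists of the four sets
\begin{align*}
A_i&=\conv\{c_i,d_i,e_i,a_{i+1},b_{i+1},c_{i+1}\},& C_i&=\conv\{b_i,c_i,d_i,d_{i+1},e_{i+1}\},\\
B_i&=\conv\{b_i,e_i,a_{i+1},b_{i+1},c_{i+1}\},& D_i&=\conv\{a_i,e_i,d_{i+1},e_{i+1}\}.
\end{align*}
Note that $A_i$ is a side of the triangle. The thirteenth set is $W=\conv\{a_0,b_0,a_1,b_1,a_2,b_2\}$.

Every two of these sets share a listed point. Within a class this is immediate. Each set of class $i-1$ lists all of $a_i,b_i,c_i$ or both of $d_i,e_i$, and each set of class $i$ lists a point from each of these two groups. Finally, every set lists some $a_j$ or $b_j$, and so it meets $W$.

Intersecting the sets with the sides of the triangle, we find that
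\begin{equation}\label{eq_empty}
A_i\cap B_i\cap C_i=A_i\cap C_i\cap D_i=A_{i-1}\cap C_i\cap D_i=A_{i-1}\cap A_i\cap B_i=\emptyset .
\end{equation}
Suppose that three points pierce the family. By (\ref{eq_empty}), each class needs at least two of them. On the sets of class $i$ we have $t_{i-1}\le0.3$, so no point serves all three classes. Hence we can name the points $z_0,z_1,z_2$ in such a way that $z_i$ serves exactly the classes $i-1$ and $i$. In particular, $t_{i-1}\le0.3$ and $t_{i+1}\le0.3$ at $z_i$.

On $A_i\cup B_i$ we have $t_{i-1}\le0.1$. A point of $C_i\cup D_i$ with $t_i\le0.3$ puts weight more than $1/2$ on $d_{i+1}$ and $e_{i+1}$, so it has $t_{i-1}>0.1$. Thus $z_{i+1}$ misses $A_i\cup B_i$ or misses $C_i\cup D_i$. It follows that $z_i\in A_i\cap B_i$ or $z_i\in C_i\cap D_i$. In both cases $z_i\notin A_{i-1}$, by (\ref{eq_empty}). Therefore $z_i\in A_i$ for every $i$. But $W\cap A_i$ is the segment $a_{i+1}b_{i+1}$, on which $t_{i+1}\ge0.8$. So none of the three points lies in $W$, a contradiction.

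Now bend the sides of the triangle slightly outwards, moving the marked points with them, so that the boundary becomes a convex curve in our sense. The sets still pairwise share marked points. If the bending is small enough, every subfamily with empty intersection keeps this property. So four points are still needed.

For general $p$, apply a projective map that turns the fifteen points into the vertices of the graph of a convex function, and flatten this graph by an affine map. Attach $p-1$ such copies, from the outside, to pairwise nonadjacent edges of a convex polygon. If the copies are flat enough, then all the marked points lie on one convex curve, and the copies are disjoint. Among any $p$ sets, two belong to the same copy.
\end{proof}

\section{Generalization to $\R^d$}\label{sec_Rd}

A curve in $\R^d$ is \emph{convex} if no hyperplane meets it more than $d$ times. For such curves, the transversals in~\cite{GN} have size $p^{d^3/2+O(d^2)}$. Lemma~\ref{lemma_sep} uses only the order along the curve, so it can be combined with known results to give a nearly linear bound.

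\begin{theorem}\label{thm_Rd}
Fix $d$. A family of convex bodies that satisfies the $(p,2)$-condition on a convex curve $X\subset\R^d$ has a transversal of size at most $p\cdot2^{\mathrm{poly}(\alpha(p))}$.
\end{theorem}

\begin{proof}
We use two results of Alon et al.~\cite{AKNSS}. First, there is a $j=j(d)$ such that any $j$ points of $X$ determine a point lying in every convex set that meets all the blocks they define (see also~\cite[Section~3]{GN}). Second, there is a $c=c(j)$ with the following property. For all large $n$ and all $k\ge2^{\alpha(n)^c}$, there are at most $cn$ $j$-tuples in $\{1,\dots,n\}$ such that, for any $k$ consecutive, disjoint, nonempty subintervals, some tuple has its entries in $j$ different subintervals. Together, these results say that for $n$ separators, $cn$ points pierce every convex set that meets more than $k$ blocks.

We may assume that $p$ is large. Take $k=\lceil2^{(\alpha(p)+1)^c}\rceil$ and $n=2k^2p$. Then $n\le p^2$, so $\alpha(n)\le\alpha(p)+1$. Now apply Lemma~\ref{lemma_sep}, and pierce separately the at most $p-1$ members that miss $X$.
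\end{proof}

The linear bound is special to the plane. For every $d\ge3$, Bukh et al.~\cite{BMN} constructed point sets on a convex curve in $\R^d$ whose weak $\eps$-nets have size superlinear in $1/\eps$. The convex hulls of their $\eps$-fractions satisfy the $(p,2)$-condition on the curve for $p>1/\eps$.

\section{Conclusion}

Under the $(p,2)$-condition on a planar convex curve, the worst-case size of a transversal lies between $4(p-1)$ and $O(p)$. We have not determined the leading constant, and the one in our proof involves a Ramsey number. The exact value for $p=2$ also remains open, and we do not know whether it equals four. The curve in Theorem~\ref{thm_four} is close to a triangle, so it is natural to ask whether three points suffice when $X$ is a circle.

\end{document}
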